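\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asser}[thm]{Assertion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}

\title{Rigidity of closed constant mean curvature hypersurfaces in $\mathbb S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong Chern conjecture, in its constant mean curvature form, predicts that a closed hypersurface of a sphere with constant mean curvature $H$ and constant scalar curvature $R$ is isoparametric. We prove this for $M^4\subset\mathbb S^5$ when the Gauss--Kronecker curvature $K$ is constant. This removes the minimality hypothesis from a theorem of Ge--Liu--Luo--Yan and Deng--Kou. The same conclusion holds if $K$ is only assumed to satisfy $K\le1-R/6$.

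The proof combines two divergence identities, with weights that solve an ordinary differential equation along the range of the third mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed hypersurface immersed in the unit sphere $\mathbb S^{n+1}$. Denote by $H_k$ the $k$-th elementary symmetric function of its principal curvatures. Then $H=H_1$ is the mean curvature, $R=n(n-1)+2H_2$ is the scalar curvature, and $K=H_n$ is the Gauss--Kronecker curvature. After the work of Simons \cite{sim}, Chern asked whether the constant values of $R$ on closed minimal hypersurfaces form a discrete set. The known examples are isoparametric, that is, they have constant principal curvatures (see \cite{cr}). This suggests a stronger statement, in which $H$ need not vanish.

\medskip\noindent
\textbf{Chern's Conjecture (strong CMC version).} \emph{A closed hypersurface of $\mathbb S^{n+1}$ with constant $H$ and $R$ is isoparametric.}
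\medskip

For $n=3$ this was proved by de Almeida and Brito \cite{ab90} when $R\ge0$, and by Chang \cite{chang} in general. Li, Liu and Yan \cite{lly} recently classified the closed hypersurfaces of $\mathbb S^4$ on which any two of $H,R,K$ are constant. The method of \cite{ab90} was extended to all dimensions in \cite{ty}.

\medskip\noindent
\textbf{Theorem} (Tang--Yan). \emph{A closed hypersurface of $\mathbb S^{n+1}$ with $R\ge0$ and constant $H_1,\dots,H_{n-1}$ is isoparametric.}
\medskip

For minimal hypersurfaces of $\mathbb S^5$, He, Xu and Zhao \cite{hxz} removed the condition $R\geq0$, following work of Cheng and Li \cite{cl}. Deng and Kou \cite{dk2} proved the conjecture for Willmore hypersurfaces of $\mathbb S^5$, where $H_3$ is again constant. One can also prescribe $K$ instead of $H_3$. Cui \cite{cui} treated the case $H=K=0$, and the following was proved independently in \cite{glly} and \cite{dk1}.

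\medskip\noindent
\textbf{Theorem} (Ge--Liu--Luo--Yan, Deng--Kou). \emph{A closed minimal hypersurface of $\mathbb S^5$ with constant $R$ and $K$ is isoparametric.}
\medskip

We prove this for every value of the mean curvature.

\begin{thm}\label{main}
Let $M^4$ be a closed connected hypersurface immersed in $\mathbb S^5$. If $H$, $R$ and $K$ are constant, then $M$ is isoparametric. Hence $M$ covers one of the following:
\begin{itemize}
\item[(1)] a geodesic sphere;
\item[(2)] a standard product $\mathbb S^1\times\mathbb S^3$ or $\mathbb S^2\times\mathbb S^2$;
\item[(3)] a member of Cartan's family with four distinct principal curvatures.
\end{itemize}
\end{thm}

The list is Cartan's classification \cite{cr}, so only the first statement requires proof. We deduce that the equation for $K$ can be replaced by an inequality.

\begin{thm}\label{ineq}
Let $M^4$ be a closed connected hypersurface immersed in $\mathbb S^5$ with constant $H$ and $R$. If $K\le1-R/6$ everywhere, then $M$ is isoparametric and equality holds.
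\end{thm}

Equality is attained by all the products $\mathbb S^1\times\mathbb S^3$ and by Cartan's family. Passing to the polar hypersurface gives a result with no hypothesis on $H$.

\begin{cor}\label{polar}
A closed connected hypersurface immersed in $\mathbb S^5$ with constant $R$, $H_3$ and $K\ne0$ is isoparametric.
\end{cor}

\begin{rem}
We do not prove the conjecture for $n=4$ without a hypothesis on $K$. Our results show that on any counterexample $K$ is nonconstant and somewhere exceeds $1-R/6$.
\end{rem}

Several ingredients come from earlier work. Our two vector fields are dual to the $3$-form of \cite{ty} and to the form $\Psi_{-1}$ of \cite{glly}. The cut-off argument is that of \cite{ab90,ty}, and the use of $\chi(M)=0$ is due to \cite{cui,glly}. Two further steps are needed.

\begin{itemize}
\item \textbf{Variable weights.} The difficult range is $0<K<1$. When $H=0$, a constant combination of the two fields has nonnegative divergence. When $H$ is large, one coefficient of this divergence has the wrong sign (Remark \ref{why}). We let the weights depend on $H_3$. We choose their derivatives to compensate for the negative coefficient, and show that the other three coefficients remain nonnegative.
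\item \textbf{A general vanishing criterion.} We show that $\chi(M)=0$ as soon as, at each point, the smallest or the largest principal curvature is simple. No constancy is assumed here, which is what allows Theorem \ref{ineq}.
\end{itemize}

Section \ref{sec2} fixes notation and derives the divergence identities. Section \ref{sec3} contains the proofs. After a reduction in Subsection \ref{s31}, we treat $K\notin(0,1)$ in Subsection \ref{s32} and $0<K<1$ in Subsection \ref{s33}. Subsection \ref{s34} proves the vanishing criterion, Theorem \ref{ineq} and Corollary \ref{polar}. The algebraic inequalities used in Subsection \ref{s33} are proved in Subsection \ref{s35}.

\section{Preliminaries and Divergence Identities}\label{sec2}

Passing to a double cover, we assume that $M^4\subset \mathbb S^5$ is oriented and has a global unit normal. Let $A$ be the shape operator and $\lambda_1\le\dots\le\lambda_4$ its eigenvalues. Write $h_{ijk}$ for the components of $\nabla A$ in a principal frame $e_1,\dots,e_4$. The sectional curvatures of the principal planes are $K_{ij}=1+\lambda_i\lambda_j$.

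If $H$ and $R$ are constant, then $M$ is real analytic, $|A|^2$ is constant, and Simons' identity \cite{sim,ns} reads
\begin{equation}\label{simons}
|\nabla A|^2+\sum_{i<j}(\lambda_i-\lambda_j)^2K_{ij}=0.
\end{equation}
The Gauss--Bonnet--Chern formula \cite{chern} states that $4\pi^2\chi(M)$ is the integral of
\begin{equation}\label{pf}
\mathrm{Pf}=K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}=3+H_2+3K=3\Big(K-1+\frac R6\Big).
\end{equation}

Throughout, $\{i,j,k,m\}=\{1,2,3,4\}$. In particular, in a sum over $m\ne k$, the letters $i,j$ denote the two remaining indices. Where the principal curvatures are distinct, the Codazzi equation gives
\[
\gamma_{ik}:=\langle\nabla_{e_i}e_i,e_k\rangle=\frac{e_k(\lambda_i)}{\lambda_i-\lambda_k},
\qquad
\langle\nabla_{e_i}e_j,e_k\rangle=\frac{h_{ijk}}{\lambda_j-\lambda_k}.
\]
On this set define
\[
Y=\sum_k\sum_{m\ne k}\gamma_{mk}\,e_k,\qquad
Z=\sum_k\sum_{m\ne k}\lambda_i\lambda_j\gamma_{mk}\,e_k .
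\]
These fields do not depend on the signs of the $e_k$.

\begin{lem}\label{divlem}
Where the principal curvatures are distinct,
\begin{align*}
\dv Y&=6+H_2-\sum_k\sum_{m\ne k}\gamma_{ik}\gamma_{jk},\\
\dv Z&=H_2+6K-\sum_k\sum_{m\ne k}\lambda_k\lambda_m\gamma_{ik}\gamma_{jk}.
\end{align*}
\end{lem}

\begin{proof}
The definition of curvature gives
\[
K_{ij}=e_j(\gamma_{ij})+e_i(\gamma_{ji})-\gamma_{ij}^2-\gamma_{ji}^2
-\sum_{k\ne i,j}\Big(\gamma_{ik}\gamma_{jk}-\frac{2h_{ijk}^2}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}\Big).
\]
Put $X_{ij}=\gamma_{ij}e_j+\gamma_{ji}e_i$. Since $\dv e_k=-\sum_{m\neq k}\gamma_{mk}$, we get
\[
\dv X_{ij}=K_{ij}+\sum_{k\ne i,j}\Big(\gamma_{ik}\gamma_{jk}-\gamma_{ij}\gamma_{kj}-\gamma_{ji}\gamma_{ki}
-\frac{2h_{ijk}^2}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}\Big).
\]
Now $Y=\sum_{i<j}X_{ij}$ and $Z=\sum_{i<j}\lambda_k\lambda_mX_{ij}$. In both divergences the coefficient of $h_{ijk}^2$ is a second divided difference of an affine function, so it vanishes. The coefficient of $\gamma_{ik}\gamma_{jk}$ in $\dv Y$ is $1-1-1$. In $\dv Z$ it is
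\[
\lambda_m(\lambda_k-\lambda_i-\lambda_j)+\lambda_m(\lambda_i-\lambda_k)+\lambda_m(\lambda_j-\lambda_k)=-\lambda_k\lambda_m ,
\]
where the last two terms on the left come from differentiating the weights. Finally, $\sum_{i<j}K_{ij}=6+H_2$ and $\sum_{i<j}\lambda_k\lambda_mK_{ij}=H_2+6K$.
\end{proof}

\section{Global Rigidity and the Choice of Weights}\label{sec3}

We use the following criterion, which is proved in Subsection \ref{s34}.

\begin{prop}\label{euler}
Let $M^4\subset\mathbb S^5$ be closed. If there is no point at which both $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$, then $\chi(M)=0$.
\end{prop}

\subsection{Reduction to one variable}\label{s31}

Let $M$ be as in Theorem \ref{main}. Put $\beta=-H_2$ and $t=-H_3$. The characteristic polynomial of $A$ is
\[
P(X)=X^4-HX^3-\beta X^2+tX+K .
\]
Suppose, for a contradiction, that $t$ is not constant. Let $[t_-,t_+]$ be its range, and let $\Omega=\{t_-<t<t_+\}$. By analyticity, every level set of $t$ has measure zero.

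\begin{lem}\label{roots}
\begin{itemize}
\item[(1)] If $\lambda\neq0$ is a multiple principal curvature at some point, then it is exactly double. Moreover, either $t=t_+$ and $\lambda P''(\lambda)>0$ there, or $t=t_-$ and $\lambda P''(\lambda)<0$.
\item[(2)] $\mathrm{Pf}=0$, that is, $\beta=3(1+K)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\lambda$ have multiplicity $n\ge2$ at $t=t_0$. For $t$ near $t_0$, the $n$ nearby roots are asymptotic to the solutions of
\[
P^{(n)}(\lambda)(X-\lambda)^n/n!=-(t-t_0)\lambda .
\]
They can all be real only if $n=2$ and $(t-t_0)\lambda P''(\lambda)<0$. They are real for every $t\in[t_-,t_+]$, and the claim follows.

(2) Suppose that $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$ at some point. If the point is umbilic, then $|A|^2=H^2/4$ everywhere, so $t$ is constant. Otherwise \eqref{simons} gives $\lambda_1\lambda_4\le-1$. Since $P''(\lambda_1)=P''(\lambda_4)>0$, part (1) gives $t_-=t_+$. Both cases are excluded, so $\chi(M)=0$ by Proposition \ref{euler}. The constant $\mathrm{Pf}$ therefore vanishes.
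\end{proof}

Thus the principal curvatures are distinct on $\Omega$, except where $K=t=0$. Fix $k$ and put $Q_k(X)=P(X)/(X-\lambda_k)$. Let $g_k$ be the product of the roots of $Q_k$, and let $D_k$ be its discriminant. The discriminant of $P$ is $\mathcal D=P'(\lambda_k)^2D_k$. For $\ell\in\mathbb R$ define
\begin{equation}\label{qdef}
\begin{aligned}
s_k&=\sum_{m\ne k}(\lambda_m-\lambda_k)^2Q_k'(\lambda_m),\\
q_k(\ell)&=\sum_{m\ne k}(\lambda_i\lambda_j+\ell K)(\lambda_m-\lambda_k)^2Q_k'(\lambda_m)=q_k(0)+\ell Ks_k .
\end{aligned}
\end{equation}
When the roots are distinct, Schur's identity shows that
\[
s_k=\tfrac12\sum_{m\ne k}(\lambda_i-\lambda_j)^2(\lambda_i+\lambda_j-\lambda_k-\lambda_m)^2>0 .
\]

Write $t_k=e_k(t)$. Differentiating $P(\lambda_m)=0$ gives
\begin{equation}\label{dlam}
\frac{d\lambda_m}{dt}=-\frac{\lambda_m}{P'(\lambda_m)},\qquad
\gamma_{mk}=-\frac{\lambda_mt_k}{(\lambda_m-\lambda_k)^2Q_k'(\lambda_m)} .
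\end{equation}
Since $\prod_{m\ne k}Q_k'(\lambda_m)=-D_k$, Lemmas \ref{divlem} and \ref{roots} yield
\begin{equation}\label{div}
\dv Y=3(1-K)+\sum_k\frac{q_k(0)}{\mathcal D}t_k^2,\qquad
\dv Z=3(K-1)+\sum_k\frac{Ks_k}{\mathcal D}t_k^2 .
\end{equation}
Evaluating the partial fraction expansion of $1/Q_k$ and its derivative at $\lambda_k$, we also get
\begin{equation}\label{flux}
\langle Y,e_k\rangle=\frac{P'(\lambda_k)-\frac12\lambda_kP''(\lambda_k)}{P'(\lambda_k)^2}\,t_k,\qquad
\langle Z,e_k\rangle=-\frac{g_kP''(\lambda_k)}{2P'(\lambda_k)^2}\,t_k .
\end{equation}
The first numerator equals $\lambda_k^2(H-3\lambda_k)-g_k$.

\begin{lem}\label{cutoff}
Let $V$ be a locally Lipschitz vector field on $\Omega$ with $\dv V\ge0$. Suppose that, for some constant $C>0$, we have $\langle V,\nabla t\rangle\ge-C|\nabla t|^2$ for $t$ near $t_-$ and $\langle V,\nabla t\rangle\le C|\nabla t|^2$ for $t$ near $t_+$. Then $\dv V=0$ almost everywhere.
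\end{lem}

\begin{proof}
Let $\phi_\epsilon$ be a smooth function that equals $1$ on $[t_-+\epsilon,t_+-\epsilon]$, vanishes near $t_\pm$, and is monotone on the two end intervals. Let $\theta_\epsilon$ be the primitive of $|\phi_\epsilon'|$ that vanishes on the middle interval, so that $|\theta_\epsilon|\le1$. Then
\[
0\le\int_M\phi_\epsilon(t)\dv V\le C\int_M|\phi_\epsilon'(t)|\,|\nabla t|^2=-C\int_M\theta_\epsilon(t)\,\Delta t .
\]
The right side tends to $0$ as $\epsilon\to0$, by dominated convergence.
\end{proof}

\subsection{Rigidity under $K\le0$ or $K\ge1$}\label{s32}

Suppose first that $K<0$ or $K\ge1$, and take $V=Z/K$. By \eqref{div}, $\dv V\geq0$, with strict inequality where $\nabla t\ne0$. By \eqref{flux},
\[
\langle V,\nabla t\rangle=-\sum_k\frac{P''(\lambda_k)}{2\lambda_kP'(\lambda_k)^2}\,t_k^2 .
\]
By Lemma \ref{roots}(1), the coefficient of each $t_k^2$ stays bounded or tends to $\mp\infty$ as $t\to t_\pm$. Lemma \ref{cutoff} now gives a contradiction.

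Suppose next that $K=0$, so that $\beta=3$. On $\{t\ne0\}$ the eigenvalue $0$ is simple. Let $e$ be a local unit eigenvector for it. The field $V=t^{-1}e(t)\,e$ is well defined and smooth on $\{t\neq0\}$. On the dense subset where the roots are distinct, \eqref{flux} gives $Z=-3V$. Hence $\dv V=1$ by \eqref{div}.

Choose a smooth function $\phi\ge0$ that vanishes near $0$, satisfies $t\phi'(t)\ge0$, and is not identically zero on $[t_-,t_+]$. Then
\[
0=\int_M\dv(\phi(t)V)=\int_M\Big(\phi(t)+\frac{\phi'(t)}{t}\,e(t)^2\Big)>0,
\]
which is again a contradiction.

\subsection{Rigidity under $0<K<1$}\label{s33}

Reversing the normal if necessary, we assume $H\ge0$. Since $K>0$ and $H_2<0$, exactly two principal curvatures are negative. On $\Omega$ write
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(-a,-b,c,d),\qquad a>b>0,\quad d>c>0 .
\]
Our hypotheses become
\begin{equation}\label{rel}
(a+b)(c+d)=3+3K+ab+cd,\qquad K=abcd<1,\qquad a+b\le c+d .
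\end{equation}
We introduce the following functions of $t$:
\begin{gather*}
x=a-b,\qquad y=b+c,\qquad z=d-c,\qquad \sigma=a+b+c+d,\\
\eta=bd,\qquad r=cd,\qquad \xi=r-\eta,\qquad\delta=\frac bd,\qquad
\kappa=\frac{\sigma}{(a+c)^2(a+d)^2}.
\end{gather*}
A prime on such a function means $d/dt$. By \eqref{dlam}, $a$ and $c$ increase strictly, while $b$ and $d$ decrease strictly. Put $E_k=\frac12P''(\lambda_k)$ for $k=1,4$, and $E_k=-\frac12P''(\lambda_k)$ for $k=2,3$.

We look for a field $V=u(t)Y+w(t)Z$ with $u>0$. Write
\[
w=\ell u,\qquad u'=\mu u,\qquad w'=-\nu u .
\]
By \eqref{div} and \eqref{flux},
\begin{equation}\label{divV}
\dv V=3(1-K)(1-\ell)u+\frac u{\mathcal D}\sum_kF_k(\ell,\mu,\nu)\,t_k^2,
\end{equation}
where
\[
F_k(\ell,\mu,\nu)=q_k(\ell)+D_k\Big[\mu\big(\lambda_k^2(H-3\lambda_k)-g_k\big)+\tfrac12\nu g_kP''(\lambda_k)\Big].
\]
We need $\ell\le1$ and $F_k\ge0$ for all $k$.

\begin{rem}\label{why}
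Constant weights do not achieve this. Fix $K$ and $\tau>K$, put $t=\tau H$, and let $H\to\infty$. Then $q_2(\ell)/H^4\to\ell K-\tau$, which is negative for every $\ell\le1$.
\end{rem}

The following four statements concern $t\in(t_-,t_+)$. They are proved in Subsection \ref{s35}.

\begin{asser}\label{A}
We have $r'>0$. If $\eta\le1$, then $E_2>0$ and
\[
\kappa\le-\frac{\eta'}{4\eta},\qquad \kappa\le\frac{(1+\delta)\,\xi'}{3+\xi+\max(\xi,0)} .
\]
\end{asser}

\begin{asser}\label{B}
The functions $q_1(1),q_3(1),q_4(1)$ are positive. The function $q_2(1)$ has finitely many zeros, and it is nonnegative where $\eta\ge1$. If $\eta\le1$ and $\ell\ge\frac12$, then $q_1(\ell),q_3(\ell),q_4(\ell)\ge0$.
\end{asser}

Where $\eta\le1$, define
\[
\nu_0(t,\ell)=\frac{\max\{0,-q_2(\ell)\}}{acd\,E_2D_2},\qquad \nu_1(t)=\frac{4\kappa}{11(1+\delta)^2}.
\]
Thus $\nu_0$ is the least $\nu\ge0$ for which $F_2(\ell,0,\nu)\ge0$.

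\begin{asser}\label{C}
Suppose that $\eta<1$ and
\[
\max\Big\{\frac{2+\eta}3,\ 1+\frac{\log\eta}{11}\Big\}\le\ell\le1 .
\]
Then $\nu_0\le\nu_1$, and $F_k(\ell,0,\nu_0)\ge0$ for all $k$.
\end{asser}

\begin{asser}\label{D}
If $\eta\le\frac1{30}$, $r\ge2$ and $\ell\eta\ge-10^{-4}$, then $F_k(\ell,\kappa/3,\kappa/3)\ge0$ for all $k$.
\end{asser}

We now construct $u$ and $w$ on three consecutive intervals, stopping when $t_+$ is reached.

\medskip\noindent\textbf{Step 1.}
Let $t_1$ be the first point of $[t_-,t_+]$ at which $\eta\le1$, and let $t_1=t_+$ if there is none. On $[t_-,t_1]$ put $u=w=1$. Then $F_k\ge0$ by Assertion \ref{B}.

\medskip\noindent\textbf{Step 2.}
After $t_1$ put $u=1$ and $w=\ell$, where
\[
\ell'=-\min\{\nu_0(t,\ell),\nu_1(t)\},\qquad \ell(t_1)=1 .
\]
The right side is bounded, continuous, and locally Lipschitz in $\ell$ on $[t_1,t_+)\times\mathbb R$. So the solution exists up to $t_+$. By Assertion \ref{A},
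\begin{equation}\label{decay}
0\le 1-\ell\le-\frac{\log\eta}{11},\qquad
1-\ell\le\frac4{11}\int_{-1}^{\xi}\frac{d\tau}{3+\tau+\max(\tau,0)} .
\end{equation}
Let $[t_1,t_2]$ be the largest initial interval on which $\ell\ge(2+\eta)/3$. We use these weights on $[t_1,t_2]$. There Assertion \ref{C} gives $\nu=\nu_0$ and $F_k\ge0$.

Suppose that $t_2<t_+$. By concavity, $1+\frac1{11}\log\eta\ge\frac{2+\eta}3$ for $\frac1{30}\le\eta\le1$. Hence
\[
\eta(t_2)\le\tfrac1{30},\qquad 1-\ell(t_2)=\tfrac13\big(1-\eta(t_2)\big)\ge\tfrac{29}{90}.
\]
If $r(t_2)\le2$, then \eqref{decay} would give
\[
1-\ell(t_2)\le\tfrac4{11}\big(\log\tfrac32+\tfrac12\log\tfrac73\big)<0.31<\tfrac{29}{90}.
\]
So $\eta\le\frac1{30}$ and $r\ge2$ at $t_2$, and by monotonicity on all of $[t_2,t_+]$.

\medskip\noindent\textbf{Step 3.}
On $[t_2,t_+]$ continue $u$ and $w$ by $u'=-w'=\kappa u/3$. Then $u+w$ is a constant in $[\frac53,2)$, so $-1<\ell<1$. Assertion \ref{A} gives $u\le(\eta(t_2)/\eta)^{1/12}$. If $\ell<0$, then $u>\frac53$, and hence
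\[
\eta<\tfrac1{30}\big(\tfrac35\big)^{12}<10^{-4}.
\]
Thus $\ell\eta\ge-10^{-4}$ throughout, and $F_k\ge0$ by Assertion \ref{D}.

\medskip\noindent\textbf{Conclusion.}
The weights $u,w$ are Lipschitz on $[t_-,t_+]$, and $\dv V\ge0$. By \eqref{flux},
\[
\langle V,\nabla t\rangle=\sum_k\frac{uP'(\lambda_k)-\frac12\lambda_kP''(\lambda_k)\,(u+wK/\lambda_k^2)}{P'(\lambda_k)^2}\,t_k^2 .
\]
We claim that $u+wK/\lambda^2>0$ at a double root $\lambda$. This is clear if $w\ge0$. If $w<0$, then $t=t_+>t_2$. Since $x$ increases, the double root is then $c=d$. So $K/\lambda^2=K/r<1$, while $|w|<u$, and the claim follows.

By Lemma \ref{roots}(1), each coefficient above therefore stays bounded or tends to $\mp\infty$ as $t\to t_\pm$. Lemma \ref{cutoff} gives $\dv V=0$. By \eqref{divV} this forces $\ell\equiv1$. Hence $u\equiv w\equiv1$, and $\sum_kq_k(1)t_k^2=0$ with all $q_k(1)\ge0$. By Assertion \ref{B}, $\nabla t=0$ outside finitely many level sets of $t$. This contradiction completes the proof of Theorem \ref{main}. \hfill$\Box$

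\subsection{Proof of $\chi(M)=0$, and consequences}\label{s34}

\begin{proof}[Proof of Proposition \ref{euler}]
Let $\phi_1,\phi_4$ be a partition of unity subordinate to the cover $\{\lambda_1<\lambda_2\}$, $\{\lambda_3<\lambda_4\}$. Near each point we have four smooth unit vector fields
\[
(\pm\phi_1e_1\pm\phi_4e_4)\big/\sqrt{\phi_1^2+\phi_4^2}.
\]
A change in the local signs of $e_1$ and $e_4$ only permutes them. By \cite{chern}, the pullback of the Euler form to the unit tangent bundle equals $d\Pi$ for a $3$-form $\Pi$. The average of the pullbacks of $\Pi$ by the four fields is a globally defined $3$-form on $M$. Its differential is the Euler form, so $\chi(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
By \eqref{pf}, the hypothesis says that $\mathrm{Pf}\le0$. At a point with $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$ we would have $\mathrm{Pf}=K_{12}K_{34}+2K_{13}^2>0$. So there is no such point, and $\int_M\mathrm{Pf}=0$ by Proposition \ref{euler}. Hence $K\equiv1-R/6$, and Theorem \ref{main} applies.
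\end{proof}

\begin{proof}[Proof of Corollary \ref{polar}]
Since $K\neq0$, the unit normal is an immersion into $\mathbb S^5$ with principal curvatures $1/\lambda_i$. Its first, second and fourth symmetric functions are $H_3/K$, $H_2/K$ and $1/K$. Theorem \ref{main} applies to this immersion.
\end{proof}

\subsection{Proof of Assertions \ref{A}--\ref{D}}\label{s35}

We first collect some consequences of \eqref{rel}. We have $ad>1$, since otherwise all $K_{ij}\ge0$ and $\mathrm{Pf}>0$. Hence $bc<K$. Moreover,
\begin{equation}\label{basic}
\eta\le1\ \Longrightarrow\ 3+r-\eta\le a(c+d)\le\beta+r,\quad ad\ge2,\quad d\ge1 .
\end{equation}
Indeed, $a(c+d)=\beta+r-\eta+b(a-c)$, and $-K\le b(a-c)\le\eta$. This gives the first two inequalities. If $a\le d$, they give $ad\ge3-\eta+c(d-a)\ge2$. If $a>d$, we use $a\le2d$ to get
\[
ad=\beta-bc-(a-d)(c-b)\ge3-\tfrac12ad,
\]
so again $ad\geq2$. Finally, $d^2\ge ad/2\ge1$.

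The consecutive gaps between the roots are $x,y,z$, and $\frac12P''(X)=6X^2-3HX-\beta$. Therefore
\begin{equation}\label{E}
\begin{aligned}
E_1&=x(x+y)+(2x+y)(a+d)=3a(a-b+c+d)-\beta,\\
E_2&=x(2y+z)-y(y+z)=3\big[1+K-\eta+b(a-b-c)\big],\\
E_3&=z(x+2y)-y(x+y)=3\big[1+K+r-c(a+b+c)\big],\\
E_4&\ge(a+d)(b+d)>1 .
\end{aligned}
\end{equation}
Combining two of the three terms in \eqref{qdef} gives
\begin{equation}\label{q}
\begin{aligned}
q_1(\ell)&=(cd+\ell K)x^2y(b+d)+z^2\big[\ell K\Phi_1-bcd(\sigma+a)+a^2b^2\big],\\
q_2(\ell)&=(cd+\ell K)x^2(a+c)(a+d)+z^2\big[\ell K\Phi_2-acd(\sigma+b)+a^2b^2\big],\\
q_3(\ell)&=(ab+\ell K)z^2(a+d)(b+d)+x^2\big[\ell K\Phi_3-abd(\sigma+c)+r^2\big],\\
q_4(\ell)&=(ab+\ell K)z^2y(a+c)+x^2\big[\ell K\Phi_4-abc(\sigma+d)+r^2\big].
\end{aligned}
\end{equation}
Here
\[
\Phi_1=c^2+cd+d^2+(2a+b)(c+d)+a^2+2ab .
\]
The polynomial $\Phi_2$ is obtained from $\Phi_1$ by exchanging $a$ and $b$. The polynomials $\Phi_4,\Phi_3$ are obtained from $\Phi_1,\Phi_2$ by $(a,b,c,d)\mapsto(d,c,b,a)$. Comparing monomials shows that $\Phi_k\le\sigma^2$ and
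\begin{equation}\label{Phi}
\Phi_1\ge d(\sigma+a),\quad\Phi_2\ge d(\sigma+b),\quad\Phi_3\ge a(\sigma+c),\quad\Phi_4\ge a(\sigma+d).
\end{equation}

\begin{proof}[Proof of Assertion \ref{A}]
By \eqref{dlam},
\[
-\frac{\eta'}\eta=\frac1{y(a+d)}\Big(\frac1x+\frac1z\Big)\ \ge\
\frac1{y(a+d)}\Big(\frac1{a+c}+\frac1{b+d}\Big)=\frac{r'}r>0 .
\]
Let $\eta\le1$. By \eqref{rel}, $d(a-b-c)=\beta-2\eta+ab-bc-ac$. Hence
\[
\tfrac13E_2=1-\eta+\delta(3-2\eta+ab)+K\Big(1-\frac1{d^2}+3\delta-\frac\delta{ad}\Big).
\]
By \eqref{basic} we have $\delta\le\eta$, and
\[
\eta+ab=\delta(d^2+ad)\ge3\delta\ge(1-\eta)\delta(3+\delta).
\]
It follows that
\begin{equation}\label{E2}
\tfrac13E_2\ge(1-\eta)(1+\delta)^3+K\big(1-d^{-2}+\tfrac52\delta\big)>0 .
\end{equation}

Now $x(a+d)-yz=E_2+x^2-xy+y^2>0$. Since $\sigma=a+d+y$, this says that $z\sigma<(x+z)(a+d)$. Together with $4xy\le(a+c)^2$, it proves $\kappa\le-\eta'/(4\eta)$.

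Finally, $r+\eta=dy$, so
\[
\xi'\ge(r+\eta)\frac{r'}r=\frac{\kappa(a+c)(a+d)}{1+\delta}.
\]
By \eqref{basic}, $(a+c)(a+d)\ge a(c+d)+r\ge3+\xi+r\geq3+\xi+\max(\xi,0)$.
\end{proof}

\begin{proof}[Proof of Assertion \ref{B}]
By \eqref{q} and \eqref{Phi}, $q_1(\ell)$ and $q_4(\ell)$ are positive when $\ell ad\ge1$, and $q_2(1)\geq0$ when $\eta\ge1$. Since $ad>1$ always, and $ad\ge2$ when $\eta\le1$, this gives the stated signs for $k=1,2,4$.

Fix $k$. Write $\lambda=\lambda_k$ and $Q_k=X^3-\rho X^2+fX-g$, so that $\rho=H-\lambda$, $f=-\beta-\lambda\rho$ and $g=K/\lambda$. By Newton's identities, the sums $\sum_{m\ne k}\lambda_m^nQ_k'(\lambda_m)$ for $n=-1,0,1,2$ are
\[
\frac{f^2}g-3\rho,\qquad\rho^2-3f,\qquad\rho^3-4\rho f+9g,\qquad\rho^4-5\rho^2f+4f^2+6\rho g .
\]
Substituting in \eqref{qdef}, we find
\begin{align*}
q_k(0)&=(\lambda f+3g)^2+g\rho N,\qquad N:=H^2-4\lambda^2+4\beta,\\
s_k&=\rho^4+3\lambda\rho^3-3\lambda^2\rho^2+3\lambda^3\rho+\beta(5\rho^2+3\lambda^2)+4\beta^2+6g\rho-18K .
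\end{align*}
So $q_2(1)$ is a Laurent polynomial in $\lambda_2$ with lowest term $9K^2\lambda_2^{-2}$. As $\lambda_2$ is strictly monotone in $t$, it has finitely many zeros.

Since $s_3>0$, it remains only to prove $q_3(\frac12)\ge0$. Take $\lambda=c$, so that $\rho=d-a-b\ge-c$ and $g>0$. If $\rho\ge0$ and $N\ge0$, then already $q_3(0)\ge0$.

If $N<0$, then $c^2>\beta$. Hence $c(a+b)\ge c(\beta+cd)/(c+d)\ge\beta$, and so $ac\ge3$. Now \eqref{q} and \eqref{Phi} give $q_3(\frac12)\ge0$.

Finally let $\rho=-\theta c$ with $0<\theta\le1$. Then $0\le H<c$, so $N\le4\beta$. Since $d\le a+b$, \eqref{rel} gives $c^2\le d^2\le\beta+ab\le\beta+K/c^2$. Also
\[
\theta^4-3\theta^3-3\theta^2-3\theta+(5\theta^2+3)=(1-\theta)(3+2\theta^2-\theta^3)\ge0 .
\]
Therefore
\[
s_3\ge(\beta-c^2)(5\rho^2+3c^2)+4\beta^2-24K\ge4\beta^2-32K\ge12\beta .
\]
Thus $q_3(\frac12)\ge gc(-4\beta+6\beta)>0$.
\end{proof}

\begin{proof}[Proof of Assertion \ref{C}]
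If $q_2(\ell)\ge0$, then $\nu_0=0$ and Assertion \ref{B} applies. So assume $q_2(\ell)<0$. Then $F_2=0$ and $F_4=q_4(\ell)+\nu_0abc\,E_4D_4\ge0$. We must prove $\nu_0\le\nu_1$, $F_1\ge0$ and $F_3\ge0$.

\medskip\noindent\emph{The bound for $\nu_0$.}
If $z\le x$, then \eqref{q} and \eqref{Phi} would give
\begin{align*}
\frac{q_2(\ell)}{acd\,x^2}&\ge(1+\ell ab)\Big(1+\frac ca\Big)(a+d)-(1-\ell\eta)(\sigma+b)\\
&\ge b\big(\ell(a+d)^2-2\big)>0 .
\end{align*}
So $z>x$. Adding this to $H\ge0$ gives $d>a$. Consequently $d^2>2$, $\delta<\frac12$ and $K\le\eta r$. In particular,
\[
1-d^{-2}+\tfrac52\delta\ge\tfrac12(1+5\delta)\ge\tfrac12(1+\delta)^3,
\]
and \eqref{E2} yields
\begin{equation}\label{E2b}
E_2\ge3(1+\delta)^3(1-\eta)(1+K/2).
\end{equation}
The two lower bounds on $\ell$, together with $\eta\log(1/\eta)\le1-\eta$, give
\begin{equation}\label{zeta}
1-\ell\eta=(1-\eta)(1+\zeta),\qquad 0\le\zeta:=\frac{(1-\ell)\eta}{1-\eta}\le\min\Big\{\frac\eta3,\frac1{11}\Big\}.
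\end{equation}
We have $D_2=(a+c)^2(a+d)^2z^2$ and $\sigma+b\le(1+\delta)\sigma$. By \eqref{q} and \eqref{Phi} we conclude that
\[
\nu_0\le\frac{(1-\ell\eta)(\sigma+b)}{E_2(a+c)^2(a+d)^2}\le\frac{4\kappa}{11(1+\delta)^2}=\nu_1 .
\]

\medskip\noindent\emph{The inequality $F_1\ge0$.}
We have $F_1=q_1(\ell)-\nu_0bcd\,E_1y^2z^2(b+d)^2$. By \eqref{q} and \eqref{Phi} it suffices to prove
\[
\sigma(\ell ad-1)\ge\nu_1E_1y^2(b+d)^2 .
\]
By \eqref{E},
\[
E_1(b+d)\le(2x+y)(a+d+x)(a+d-x)\le(2x+y)(a+d)^2 .
\]
Also $E_2>0$ implies $y<2x$, so $(2x+y)y\le\frac89(x+y)^2$. Hence
\[
\nu_1E_1y^2(b+d)^2\le\tfrac4{11}\cdot\tfrac89\,\sigma dy\le\tfrac13\sigma(r+\eta).
\]
On the other hand, \eqref{basic} gives
\[
3(\ell ad-1)\ge(2+\eta)ad-3\ge a(c+d)+2\eta-3\ge r+\eta .
\]

\medskip\noindent\emph{The inequality $F_3\ge0$.}
We have $F_3=q_3(\ell)-\nu_0abd\,E_3D_3$ with $D_3=x^2(a+d)^2(b+d)^2$, so we may assume $E_3>0$. Put $U=1+y/x$ and $W=1+y/z$, so that $U>W>1$.

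In \eqref{qdef}, the term $m=3$ of $q_2(\ell)$ and the term $m=2$ of $q_3(\ell)$ are positive, because $ad>\ell K$. Dropping them gives
\begin{align*}
-\frac{(a+d)q_2(\ell)}{acd\,D_2}&\le\frac{(1-\ell\eta)W^2}{U^2}\cdot\frac z{dx^2}-\frac{1+\ell ab}U\cdot\frac x{az^2},\\
\frac{(a+d)q_3(\ell)}{abd\,D_3}&\ge\frac{1+\ell r}W\cdot\frac z{dx^2}-\frac{(1-\ell ac)U^2}{W^2}\cdot\frac x{az^2}.
\end{align*}
It therefore suffices to prove
\begin{align}
(1+\ell ab)W^2E_3&\ge(1-\ell ac)U^3E_2,\label{first}\\
(1+\ell r)U^2E_2&\ge(1-\ell\eta)W^3E_3.\label{second}
\end{align}

By \eqref{E}, $E_2=xz(3W-1-UW)$ and $E_3=xz(3U-1-UW)$. Hence
\[
W^3E_3-U^3E_2=xz(U-W)\big[(1+UW)(U^2+UW+W^2)-3UW(U+W)\big].
\]
This is nonnegative, since $1+UW\ge U+W$ and $U^2+UW+W^2\ge3UW$. Moreover,
\[
1+\ell ab-(1-\ell ac)W=\frac yz(\ell ad-1)\ge0 .
\]
These two facts give \eqref{first} when $\ell ac<1$. It is trivial otherwise.

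For \eqref{second}, put $v=c/d$ and $\psi=(13+6v)/10$. Then $W=(1+\delta)/(1-v)$. By \eqref{rel}, $c(a+b)\ge(\beta+r)v/(1+v)$, so \eqref{E} gives
\[
\tfrac13(1+v)E_3\le(1+K)(1-2v)+r(1-v-v^2).
\]
We claim that
\[
1-2v\le(1+v)(1-v)^3,\qquad 1-v-v^2\le\psi\,(1+v)(1-v)^3 .
\]
The first inequality says $2v^3-v^4\ge0$. In the second, the left side is negative for $v\ge\frac23$. For $v\le\frac23$, ten times the difference of the two sides is
\begin{align*}
3-10v-2v^2+26v^3-v^4-6v^5&\ge3-10v-2v^2+22v^3\\
&=22v(v-0.4)^2+(15.6v^2-13.52v+3),
\end{align*}
and the last quadratic has negative discriminant. This proves the claim. Hence
\[
E_3\le3(1-v)^3(1+K+r\psi).
\]
By \eqref{E2b} and \eqref{zeta}, inequality \eqref{second} now follows from
\begin{equation}\label{last}
(1+\ell r)(1+K/2)\,U^2\ge(1+\zeta)(1+K+r\psi).
\end{equation}

To prove \eqref{last}, note that \eqref{basic} and $K\le\eta r$ give
\begin{gather*}
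U-1\ge\frac ya=\frac{(\eta+r)(1+v)}{a(c+d)}\ge\frac{(\eta+r)(1+v)}{\beta+r},\\
(1+\ell r)\Big(1+\frac K2\Big)\ge1+\frac{(2+\eta)r}3+\frac K2+\frac{rK}3\ge\frac{\beta+r}3 .
\end{gather*}
Since $U^2\ge1+2(U-1)$, the left side of \eqref{last} is at least
\[
1+\frac{2\eta}3+\frac K2+\frac{rK}3+\frac{4+2v+\eta}3\,r .
\]
By \eqref{zeta},
\[
(1+\zeta)\psi\le\psi+\frac\eta3+\frac{\psi-1}{11}\le\frac{4+2v+\eta}3 .
\]
So the right side of \eqref{last} is at most
\[
1+\frac\eta3+\frac{12K}{11}+\frac{4+2v+\eta}3\,r .
\]
The difference of the two bounds is $\frac\eta3-K\big(\frac{13}{22}-\frac r3\big)$. It is nonnegative, because $K\le\eta r$ and $r\big(\frac{13}{22}-\frac r3\big)\le\frac34\big(\frac{13}{22}\big)^2<\frac13$.
\end{proof}

\begin{proof}[Proof of Assertion \ref{D}]
Put $\varepsilon=10^{-4}$. We have $K=\eta ac\le ac/30$ and $\ell K\ge-\varepsilon ac$. From \eqref{basic} and $r\ge2$ we get
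\[
a(c+d)\ge\max\{r,\,4.9\},\qquad a(d+0.9c)\le3+r\le2.5r .
\]
Together with $b/c=\eta/r$, these imply
\begin{gather*}
\tfrac12c\le a\le\tfrac52c,\qquad a\le\tfrac43d,\qquad \delta\le b/c\le\tfrac1{60},\qquad b\le\tfrac1{30}a,\\
\sigma\le3.4d,\qquad(a+c)^2\le10x^2,\qquad a\sigma\le4.5r .
\end{gather*}
For the last bound, add $a(c+d)\le2.64r$, $ab\le0.03r$ and $a^2\le(2.5r)^2/(3.6r)\le1.74r$.

Write $F_k=q_k(\ell)+\frac13\kappa D_kJ_k$ and $p=a+b$. Then
\begin{align*}
J_1&=a^2(H+3a)+\eta c(1-E_1),& J_2&=b^2(H+3b)+acd(1+E_2),\\
J_3&=c^2(d-p-2c)-\eta a(1+E_3),& J_4&=-d^2(2d+p-c)+abc(E_4-1).
\end{align*}
In each case we estimate $q_k(\ell)$ from \eqref{q}, using $\ell K\Phi_k\ge-\varepsilon ac\sigma^2$.

\medskip\noindent\textbf{Case $k=1$.}
We have $H+3a\ge\sigma$, $E_1\le3a\sigma$ and $\eta c\le a/15$. So $J_1\ge\frac45a^2\sigma$. Also $cd+\ell K>0$ and $(\sigma+a)/\sigma^2\le1/(c+d)$. Hence
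\begin{align*}
\frac{F_1}{ac\,\sigma^2z^2}&\ge\frac4{15}\cdot\frac{ac}{(a+c)^2}\cdot\frac{d^2}{(a+d)^2}-\varepsilon-\frac\eta{a(c+d)}\\
&\ge\frac4{15}\cdot\frac15\cdot\frac9{49}-\varepsilon-\frac1{147}>0 .
\end{align*}

\medskip\noindent\textbf{Case $k=2$.}
Here $\kappa D_2=\sigma z^2$, and $E_2\ge2.9$ by \eqref{E2}. Hence
\[
\frac{F_2}{acd\,\sigma z^2}\ge\frac{1+E_2}3-1-\frac b\sigma-\frac{\varepsilon\sigma}d\ge1.3-1.02>0 .
\]

\medskip\noindent\textbf{Case $k=3$.}
We have
\[
\sigma(d-p-2c)=dz-(p+c)(p+2c)\ge dz-1.7(a+c)^2 .
\]
Moreover,
\[
\eta a\sigma\le0.15r,\qquad E_3\le z(p+2c)\le4.6cz,\qquad \frac dc\le\frac{d^2}2\le dz+\frac{c^2}2 .
\]
Thus $\sigma J_3/c^2\ge0.16dz-1.8(a+c)^2$. With $T=dz/(a+c)^2$, this gives
\[
\frac{\kappa D_3J_3}{3x^2r^2}=\frac{(1+\delta)^2\sigma J_3}{3c^2(a+c)^2}\ge0.05T-0.63 .
\]
On the other hand,
\begin{align*}
\frac{q_3(\ell)}{x^2r^2}&\ge1-\frac{2\eta a\sigma}{r^2}-\varepsilon\,\frac ac\Big(\frac{\sigma^2}{d^2}+\frac{(a+d)(b+d)}{d^2}\cdot\frac{z^2}{x^2}\Big)\\
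&\ge0.85-29\varepsilon-60\varepsilon T .
\end{align*}
The sum of the two lower bounds is positive.

\medskip\noindent\textbf{Case $k=4$.}
We have $E_4>1$ and
\[
2(p+d)^2-\sigma(2d+p-c)=p^2+c^2+pd-cd\ge p(c+d)-cd>0 .
\]
Since $D_4=x^2y^2(a+c)^2$, it follows that
\[
\frac{\kappa D_4J_4}{3x^2r^2}\ge-\frac23\cdot\frac{(p+d)^2}{(a+d)^2}\cdot\frac{y^2}{c^2}\ge-\frac23\Big(\frac{61}{60}\Big)^4>-0.72 .
\]
On the other hand,
\begin{align*}
\frac{q_4(\ell)}{x^2r^2}&\ge1-\delta\Big(\frac{a\sigma}r+\frac ac\Big)-\varepsilon\,\frac ac\Big(\frac{\sigma^2}{d^2}+\frac{y(a+c)}{x^2}\Big)\\
&\ge1-\frac7{60}-54\varepsilon>0.87 .
\end{align*}
Hence $F_4>0$.
\end{proof}

\end{document}
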